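# Exact Unambiguous Discrimination of Circuit-Prepared Pure States with Optimal Query Complexity

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct a quantum circuit that discriminates $N$ circuit-prepared pure states with exactly zero misidentification probability when their Gram matrix is only estimated. Measurements previously built from such an estimate violate the no-error condition at second order in the estimation error. Our circuit calls the preparation unitaries during the measurement and removes this violation by the Pauli exclusion principle. It never returns a wrong label, however poor the estimate. For a bounded estimation error, its guarantee on the relative loss of success probability is also stronger than the known one. Given a sufficiently accurate estimate, it attains any fixed fraction of the optimal success probability with $O(N^{3/2}/\sqrt{\lambda})$ queries, where $\lambda$ is the smallest eigenvalue of the Gram matrix. We prove a matching worst-case lower bound for all $N\ge3$ and $0<\lambda\le1$. The bound holds for arbitrarily small uncertainty in the Gram matrix, even if only a fraction $2^{-N}$ of the optimum is required. Since $O(\sqrt{N/\lambda})$ queries suffice for an exactly known Gram matrix, any nonzero uncertainty raises the worst-case cost by a factor of order at least $N$.

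## I. Introduction

In unambiguous state discrimination (USD), a measurement may decline to answer, but any answer it gives must be correct [1]. Pure states admit such a measurement exactly when they are linearly independent [2]. The best success probability is then the value of a semidefinite program (SDP) in their Gram matrix [3].

For states specified by preparation circuits, the Gram matrix can be estimated on a quantum processor and the SDP solved classically [4]. Heo, Lee, Ryu, and Choi [5] recently analyzed the effect of an estimation error of norm at most $\varepsilon$ on this approach. They obtained a valid measurement whose success probability deviates by $O(\varepsilon)$ and whose misidentification probabilities are $O(\varepsilon^2)$. That measurement is therefore only approximately unambiguous, and its guarantees require the error bound to be correct. Its efficient realization was left open.

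Other approaches give up either exactness or success probability. Error-tolerant designs permit a prescribed rate of wrong answers [6]. Singular value transformation implements pseudoinverses and pretty good measurements up to an approximation error [7, 8]. Programmable discriminators, which receive copies of the candidate states, make no errors, and they have been studied in detail for two states [9]. For $N$ states in arbitrary dimension, however, the universal device of Zhang and Ying succeeds with probability only $\det E/(N\cdot N!)$, where $E$ is the Gram matrix [10].

In this work, we show that exactness and near-optimal success probability are compatible, and we determine their query cost. The construction fills the subspace that carries the approximation error with $N$ fermions, so that the error cannot occur. Antisymmetric states have been used before in programmable discrimination [10] and in the exact inversion of unknown unitaries and isometries [11]. Here the map to be inverted is not an isometry, and the success probability must remain near its optimum. The lower bound follows the idea of the completely bounded polynomial method [12], in which operators are substituted into an acceptance probability. We use the Drury–Arveson shift [13] for this substitution.

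Section II fixes the model and recalls the signal-processing tools. Section III constructs the discriminator, and Sec. IV applies it to an estimated Gram matrix. Section V proves the lower bound, and Sec. VI discusses limitations and open questions.

## II. Preliminaries

### A. Unambiguous Discrimination of Circuit-Prepared States

Let $|\phi_k\rangle=U_k|0\rangle\in\mathcal H=\mathbb C^d$ for $k=1,\dots,N$, with $d\ge N$ and prior probabilities $\eta_k$. Write $\Phi=(|\phi_1\rangle,\dots,|\phi_N\rangle)$ and $E=\Phi^\dagger\Phi$. For $E\succ0$, the optimal USD success probability is [3]

$$
Q(E)=\max_{q_n\ge0}\Big\{\sum_n\eta_nq_n\ \Big|\ \mathrm{diag}(q_1,\dots,q_N)\preceq E\Big\}. \tag{1}
$$

We use Eq. (1) for all positive definite matrices. The function $Q$ is monotone and satisfies $Q(cE)=cQ(E)$ for $c>0$.

The circuits are accessed as black boxes through

$$
O=\sum_{k=1}^N|k\rangle\langle k|\otimes U_k .
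$$

A *query* applies $O$, $O^\dagger$, or the identity, as selected by a control register. A *$T$-query discriminator* receives one copy of the input state, makes at most $T$ queries, and outputs a label or an inconclusive result. Its other operations are arbitrary but independent of the $U_k$. They may depend on a previously obtained estimate of $E$.

We denote by $M_n$ the resulting measurement operator for label $n$. We set $p(n|k)=\langle\phi_k|M_n|\phi_k\rangle$ and $P=\sum_n\eta_np(n|n)$.

A linear map is *implemented* if it is the Kraus operator of a heralded branch. Rejected branches are reported as inconclusive. Any known contraction can be implemented without queries.

### B. Quantum Signal Processing

Let $\Pi$ and $\Pi'$ be orthogonal projectors, and put $Y=\mathbb I-(\Pi-\Pi')^2$. This operator commutes with both projectors, has spectrum in $[0,1]$, and satisfies $Y\Pi=\Pi\Pi'\Pi$ and $Y\Pi'=\Pi'\Pi\Pi'$. The next lemma restates known results [7, 14]. We include the proofs to fix conventions.

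**Lemma 1.** (a) Let $g$ be a real polynomial of degree at most $\ell$ with $y(1-y)g(y)^2\le1$ on $[0,1]$. There are a polynomial $f$ and a product $W$ of $O(\ell+1)$ gates $e^{i\theta\Pi}$ and $e^{i\theta\Pi'}$ such that

$$
W\Pi=f(Y)\Pi+g(Y)(\mathbb I-\Pi)\Pi'\Pi, \tag{2}
$$

$$
|f(y)|^2+y(1-y)|g(y)|^2=1\quad(y\in\mathbb R). \tag{3}
$$

(b) Let $G_1,\dots,G_J$ be complex polynomials of degree at most $\ell$ with $\sum_j|G_j|^2\le1$ on $[0,1]$. Then $\sum_j|j\rangle\otimes G_j(Y)$ can be implemented exactly with $O(\ell)$ controlled reflections about $\Pi$ and $\Pi'$.

*Proof.* (a) The polynomial $1-y(1-y)g^2$ is nonnegative on $\mathbb R$, so it equals $|f|^2$ for some polynomial $f$.

For any complex pair $(f,g)$ obeying Eq. (3), put $h=f+(1-y)g$. Then Eq. (3) reads $y|h|^2+(1-y)|g-h|^2=1$. Applying $e^{i\theta\Pi}$ to the right-hand side of Eq. (2) multiplies $f$ by $e^{i\theta}$ and fixes $g$. Applying $e^{i\theta\Pi'}$ multiplies $h$ by $e^{i\theta}$ and fixes $g-h$.

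If $\deg g=\ell$, then $\deg f=\ell+1$ and the leading coefficients have equal modulus. A gate of the first kind makes them equal, so that $\deg h\le\ell$. The coefficients of $y^\ell$ in $h$ and $g-h$ then have equal modulus, and a gate of the second kind cancels them in $g$. Iteration reaches $(f,g)=(1,0)$. The inverse sequence of gates is $W$.

(b) The unitary $\mathsf R=(2\Pi-\mathbb I)(2\Pi'-\mathbb I)$ satisfies $Y=(2\mathbb I+\mathsf R+\mathsf R^{-1})/4$. By the Fejér–Riesz theorem, the polynomials $u^\ell G_j((2+u+u^{-1})/4)$ can be completed to a vector polynomial of degree at most $2\ell$ with unit norm on $|u|=1$. If such a vector is nonconstant, its constant and leading coefficients are orthogonal. Applying $\mathsf R^{-1}$ controlled on the leading direction thus lowers its degree. We reduce it to a constant, reverse the steps, and apply $\mathsf R^{-\ell}$. ∎

We also need threshold polynomials. For $0<w\le b$ with $b+w\le1$, and for each $j\ge1$, there is an odd real polynomial $\varphi_j$ of degree $O(j/w)$ with $|\varphi_j|\le1$ on $[-1,1]$ and

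$$
|\varphi_j(s)|\le2^{-j}\frac{s}{b}\quad(0\le s\le b),\qquad
\varphi_j(s)^2\ge\frac34\quad(b+w\le s\le1). \tag{4}
$$

To obtain it, we use Lemma 25 of Ref. [7]. For $a>0$ and $0<\epsilon<1/2$, that lemma gives an odd real polynomial of degree $O(a^{-1}\log\epsilon^{-1})$ which is bounded by 1 on $[-2,2]$ and within $\epsilon$ of $\mathrm{sgn}(s)$ for $a\le|s|\le2$.

Let $\Sigma_0$ have parameters $(a,\epsilon)=(b,1/20)$. Bernstein's inequality gives $|\Sigma_0(s)|\le C_0|s|/b$ on $[-1,1]$ for an absolute constant $C_0\ge20$. Let $\Sigma_j$ have parameters $(w/2,2^{-j}/C_0)$, and put $s_0=b+w/2$. Then

$$
\varphi_j(s)=\tfrac14\Sigma_0(s)\,[\Sigma_j(s-s_0)+\Sigma_j(s+s_0)]^2
$$

has all the stated properties.

## III. Fermionic Framework for Exact Unambiguous Discrimination

An unambiguous measurement amounts to inverting $\Phi$. A polynomial approximation of the inverse leaves a residual error, which causes misidentification. We arrange for the residual to lie in a known $N$-dimensional subspace, where it can be removed exactly.

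Consider a one-particle space $\mathcal L\oplus\mathcal B_1\oplus\dots\oplus\mathcal B_J$ whose summands are known, with $\dim\mathcal L=N$. Let $\Pi$ project onto $\mathcal L$. Let $W_j$ be a unitary on $\mathcal L\oplus\mathcal B_j$, extended by the identity elsewhere. For an orthonormal basis $\{e_i\}$ of $\mathcal L$, let $\Omega=e_1\wedge\dots\wedge e_N$ be the normalized antisymmetric state of $N$ registers that fills $\mathcal L$.

In *round* $j=1,\dots,J$, we apply $W_j^\dagger$ to every particle and measure the number $\ell_j$ of particles in $\mathcal B_j$. Let $\Omega_{\boldsymbol\ell}$ be the unnormalized state obtained from $\Omega$ with record $\boldsymbol\ell=(\ell_1,\dots,\ell_J)$, and put $N_j=N-\sum_{i<j}\ell_i$. Given caps $K_1,\dots,K_J$, a record is *admissible* if $N_j\le K_j$ for all $j\le J$ and $N_{J+1}=0$.

**Lemma 2.** There is a heralded operation, with one branch for each admissible record, that acts as

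$$
(\mathbb I-\Pi)W_1\cdots W_J\,z\ \longmapsto\ z\otimes\Omega_{\boldsymbol\ell}\qquad\text{for all }z\in\mathcal L. \tag{5}
$$

It uses each controlled $W_j^\dagger$ at most $K_j+1$ times and is otherwise independent of the $W_j$.

*Proof.* Put $z^{(j)}=W_{j+1}\cdots W_Jz$. The map $\chi\mapsto\chi\wedge\Omega$ is a fixed isometry on $\mathcal L^\perp$, and we apply it to the input. Every vector of $\mathcal L$ has zero wedge product with $\Omega$, so

$$
\big[(\mathbb I-\Pi)z^{(0)}\big]\wedge\Omega=z^{(0)}\wedge\Omega .
$$

Now perform the rounds on these $N+1$ particles. In round $j$, the unitary changes the first factor from $z^{(j-1)}$ to $z^{(j)}$. Since $z^{(j)}\perp\mathcal B_j$, the number measurement commutes with taking the wedge product with $z^{(j)}$. The final state is therefore $z\wedge\Omega_{\boldsymbol\ell}$.

For an admissible record, all particles of $\Omega_{\boldsymbol\ell}$ lie in $\mathcal L^\perp$. The wedge product is an isometry on $\mathcal L\otimes\bigwedge^N\mathcal L^\perp$, and its adjoint gives Eq. (5).

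We abort as soon as a cap is exceeded. Before round $j$, all but $N_j+1\le K_j+1$ particles lie in $\mathcal B_1\oplus\dots\oplus\mathcal B_{j-1}$, where $W_j^\dagger$ is trivial. We coherently list the other registers, swap them into at most $K_j+1$ work slots, apply $W_j^\dagger$ to the occupied slots, and swap them back. The list can then be uncomputed, because $W_j^\dagger$ preserves that direct sum and its orthogonal complement. ∎

The vectors $\Omega_{\boldsymbol\ell}$ do not depend on $z$. Any uncertainty in the $W_j$ therefore affects only an overall success factor.

**Theorem 3.** Let $L\succ0$ be an $N\times N$ matrix with smallest eigenvalue $\lambda$. Let $0\preceq D=\mathrm{diag}(q_1,\dots,q_N)\preceq L$ and $0<\delta<1$. There is a discriminator, constructed from $L$, $D$, and $\delta$, that makes

$$
T=O\!\left(\frac1\delta\sqrt{\frac N\lambda+\frac1\delta}\,\Big(N+\log^3\frac1\delta\Big)\right) \tag{6}
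$$

queries and satisfies, for every choice of $U_1,\dots,U_N$,

$$
p(n|k)=0\quad(k\ne n),\qquad p(n|n)=\gamma q_n, \tag{7}
$$

where $\gamma\in[0,1]$ is independent of $n$. If $L\preceq E$, then $\gamma\ge1-\delta$.

*Proof.* Set

$$
x_0^2=\min\Big\{\frac{\lambda}{2N},\frac\delta8\Big\},\qquad \kappa=\Big(1-\frac\delta4\Big)x_0,\qquad b=2\kappa,\qquad w=\frac{\delta x_0}4,
$$

and

$$
J=\lceil\log_4(4N/\delta)\rceil,\qquad K_j=2N4^{1-j}+j+\ln(4/\delta).
$$

*Encoding.* In $\mathcal K=\mathbb C^2\otimes\mathbb C^N\otimes\mathcal H$, identify $z\in\mathbb C^N$ with $|0\rangle|z\rangle|0\rangle$. These vectors form $\mathcal L$, with projector $\Pi$.

The known matrix $C=x_0\sqrt N L^{-1/2}$ has $\|C\|^2\le1/2$. Choose a unitary $\widehat C$ on the first two registers with $\langle0|\widehat C|0\rangle=C$. With $|+\rangle=N^{-1/2}\sum_k|k\rangle$, define the isometry

$$
\iota|\psi\rangle=\widehat C^\dagger O^\dagger|0\rangle|+\rangle|\psi\rangle
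$$

and the projector $\Pi'=\iota\iota^\dagger$. A gate $e^{i\theta\Pi'}$, controlled or not, costs two queries. For $z\in\mathcal L$ we have $\iota^\dagger z=x_0\Phi L^{-1/2}z$. Putting $z_k=L^{1/2}e_k/x_0$, we obtain

$$
\iota|\phi_k\rangle=\Pi'z_k,\qquad Y|_{\mathcal L}=x_0^2L^{-1/2}EL^{-1/2}. \tag{8}
$$

Write $s=2\sqrt{y(1-y)}$. Since $\varphi_j$ is odd, $g_j(y)=2\varphi_j(s)/s$ is a real polynomial in $y$, and $y(1-y)g_j^2=\varphi_j(s)^2\le1$ on $[0,1]$. Lemma 1(a) supplies $W_j$ and $f_j$ with $|f_j|^2=1-\varphi_j^2$. Each use of $W_j$ costs $O(j/w)$ queries. Let $\mathcal B_1,\dots,\mathcal B_J$ be copies of $(\mathbb I-\Pi)\mathcal K$, labeled by an extra register, and let $W_j$ act on $\mathcal L\oplus\mathcal B_j\cong\mathcal K$.

*Filtering.* Define $G_j=\kappa g_j\prod_{i>j}f_i$. For $0<y<1$, telescoping gives

$$
\sum_j|G_j(y)|^2=\frac{b^2}{s^2}\Big[1-\prod_j\big(1-\varphi_j(s)^2\big)\Big]\le1 .
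$$

The inequality is immediate for $s\ge b$. For $s\le b$, Eq. (4) bounds the bracket by $\sum_j\varphi_j(s)^2\le s^2/b^2$. The endpoints follow by continuity.

We apply $\iota$ to the input, project with $\mathbb I-\Pi$, and implement $\sum_j|j\rangle\otimes G_j(Y)$ by Lemma 1(b). By Eqs. (2) and (8), these steps act as

$$
|\phi_k\rangle\ \longmapsto\ \kappa(\mathbb I-\Pi)W_1\cdots W_Jz_k .
$$

*Readout.* Lemma 2 turns this vector into $\kappa z_k\otimes\Omega_{\boldsymbol\ell}$. Since $D\preceq L$, the known matrix $D^{1/2}L^{-1/2}$ is a contraction. Applying it gives $(\kappa/x_0)\sqrt{q_k}\,e_k\otimes\Omega_{\boldsymbol\ell}$. A measurement of the label register proves Eq. (7), with

$$
\gamma=\Big(1-\frac\delta4\Big)^2\sum_{\boldsymbol\ell\ \mathrm{admissible}}\|\Omega_{\boldsymbol\ell}\|^2 . \tag{9}
$$

No relation between $L$ and $E$ has been used so far.

*Success probability.* Suppose that $L\preceq E$. By Eq. (8) and $\|E\|\le N$, the operator $Y|_{\mathcal L}$ has an orthonormal eigenbasis $v_1,\dots,v_N$ with eigenvalues $y_i\in[x_0^2,1/2]$. Hence

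$$
2\sqrt{y_i(1-y_i)}\ge2x_0(1-\delta/8)=b+w,
$$

and Eq. (4) gives $|f_j(y_i)|^2\le1/4$.

Up to a phase, $\Omega=v_1\wedge\dots\wedge v_N$. The spaces $\mathrm{span}\{v_i,\Pi'v_i\}$ are mutually orthogonal and invariant under $\Pi$ and $\Pi'$. The $N$ factors therefore evolve in mutually orthogonal subspaces, each preserved by the projectors onto the $\mathcal B_j$. It follows that the record has the same distribution as for $N$ independent particles. A particle that is still in $\mathcal L$ stays there in round $j$ with probability $|f_j(y_i)|^2\le1/4$.

Thus $\Pr(N_{J+1}>0)\le N4^{-J}\le\delta/4$. Independence also gives $\mathbb E\,e^{N_j}\le\exp(2N4^{1-j})$, so $\Pr(N_j>K_j)\le e^{-j}\delta/4$. The sum in Eq. (9) is therefore at least $1-\delta/2$, and $\gamma\ge1-\delta$.

*Query count.* The filter costs $O(J^2/w)$ queries. The rounds cost

$$
\sum_j(K_j+1)\,O(j/w)=O\big((N+J^3)/w\big).
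$$

Since $J^3=O(N+\log^3(1/\delta))$, Eq. (6) follows. ∎

For fixed $\delta$ and $\lambda\le1$, Eq. (6) is $O(N^{3/2}/\sqrt\lambda)$, independently of the dimension $d$.

## IV. Noise Analysis

We now adopt the setting of Ref. [5]. A Hermitian estimate $E_{noisy}$ has smallest eigenvalue $\hat\lambda_{min}>\varepsilon$, where $\varepsilon>0$ is the claimed bound on $\|E_{noisy}-E\|$. Put $r=\varepsilon/\hat\lambda_{min}$, and let $R_P=|P-Q(E)|/Q(E)$ be the relative error in the success probability.

The measurement of Ref. [5] has the form $M_n=\Phi A^{(n)}\Phi^\dagger$, with matrices $A^{(n)}\succeq0$ computed from the estimate. No choice of these matrices removes its errors. Indeed, $p(n|k)=0$ forces $A^{(n)}Ee_k=0$. As $E$ ranges over an open set of Gram matrices, the columns $Ee_k$ span $\mathbb C^N$, so $A^{(n)}=0$. Theorem 3 is not subject to this obstruction.

**Corollary 4.** Apply Theorem 3 with $L=E_{noisy}-\varepsilon\mathbb I$ and an optimizer $\{q_n\}$ of $Q(L)$. All misidentification probabilities vanish, whether or not the claimed error bound holds. If it holds, then

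$$
R_P\le\frac{2r}{1+r}+\delta . \tag{10}
$$

*Proof.* The first assertion is Eq. (7). If the error bound holds, then

$$
L\preceq E\preceq L+2\varepsilon\mathbb I\preceq\frac{1+r}{1-r}L .
$$

Monotonicity and homogeneity of $Q$ give

$$
Q(E)\ge P\ge(1-\delta)Q(L)\ge(1-\delta)\frac{1-r}{1+r}Q(E),
$$

which implies Eq. (10). ∎

For comparison, Corollary 3 of Ref. [5] can be rewritten as

$$
R_P\le\frac{2r}{1+r}+\frac{r^2+\Gamma/Q(E_{noisy})}{1-r^2},
$$

where $\Gamma\ge0$ is an ensemble-dependent term, generically of order $\varepsilon$. Equation (10) is strictly smaller for every ensemble whenever $\delta\le r^2$. At the same time, the $O(\varepsilon^2)$ misidentification bound is replaced by zero. An unlucky finite-shot estimate or an underestimated $\varepsilon$ can lower the success probability, but it cannot produce a wrong answer.

If $E$ is known exactly, standard oblivious amplitude amplification [15] is much cheaper. Take $L=E$ and $x_0=\sin[\pi/(4\ell+2)]$, where $\ell$ is the smallest nonnegative integer for which $x_0^2\le\lambda/(2N)$. By Eq. (8), $Y|_{\mathcal L}=x_0^2\mathbb I$. Hence $\ell$ pairs of reflections rotate $\iota|\phi_k\rangle$ exactly to $x_0z_k$. The readout then attains $Q(E)$ with $O(\sqrt{N/\lambda})$ queries. We next show that the additional factor $N$ in Theorem 3 is unavoidable.

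## V. Query Lower Bound

Call a discriminator *error-free* if $p(n|k)=0$ for all $k\ne n$ and for all circuits whose Gram matrix lies in some neighborhood of a given one. The size of the neighborhood is irrelevant.

**Lemma 5.** An error-free discriminator satisfies $M_n|\phi_k\rangle=0$ for $k\ne n$ and for all circuits. Moreover, $p(n|n)=0$ whenever the states are linearly dependent.

*Proof.* For $k\neq n$, the function $p(n|k)$ is real analytic on the connected manifold $U(d)^N$. It vanishes on a nonempty open set, and hence everywhere. Positivity of $M_n$ gives the first claim.

It follows that $p(n|n)=0$ if $|\phi_n\rangle$ lies in the span of the other states. Otherwise, a linear dependence has a nonzero coefficient at some $k\ne n$ and a zero coefficient at $n$. Replace $|\phi_k\rangle$ by the normalization of $|\phi_k\rangle+t|\phi_n\rangle$, changing $U_k$ continuously. For $t\ne0$ the previous case applies, and we let $t\to0$. ∎

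An acceptance probability must therefore vanish together with a determinant. The next lemma shows that such a function needs large Taylor coefficients. For an $m\times m$ array $\alpha$ of nonnegative integers, write

$$
a_k=\sum_j\alpha_{kj},\qquad |\alpha|=\sum_ka_k,\qquad \alpha!=\prod_{k,j}\alpha_{kj}!,\qquad a!=\prod_ka_k! .
$$

**Lemma 6.** Let $F(\Delta)=\sum_\alpha c_\alpha\Delta^\alpha$ be an entire function of the entries of an $m\times m$ matrix $\Delta$, and let $\tau\ge0$. Suppose that $F(\Delta)=0$ whenever $\mathbb I-\Delta$ is singular, and that

$$
\sum_\alpha|c_\alpha|^2\frac{\alpha!}{a!}s^{2|\alpha|}\le e^{2\tau s}\qquad\text{for all }s>0. \tag{11}
$$

Then $|F(0)|\le(320\,\tau/m^{3/2})^{m/2}$.

*Proof.* If $\tau=0$, then $F$ is constant and hence zero, so assume $\tau>0$. Letting $s\to0$ in Eq. (11) gives $|F(0)|\le1$. Taking $s=t/\tau$ gives

$$
\sum_{|\alpha|=t}|c_\alpha|^2\frac{\alpha!}{a!}\le\Big(\frac{e\tau}t\Big)^{2t}\qquad(t\ge1). \tag{12}
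$$

*Step 1: removing unbalanced monomials.* We first remove terms whose degree is concentrated in a few rows. This step is similar in spirit to the correction of dual polynomials in Ref. [16]. For $i\ge1$, put $\nu_i(a)=\#\{k:a_k\ge4^i\}$ and $h_i=\lfloor m/2^{i+1}\rfloor$. Define

$$
\mu(a)=\prod_{i\ge1}\prod_{j=1}^{h_i}\Big(1-\frac{\nu_i(a)}j\Big),\qquad
\widetilde F(\Delta)=\sum_\alpha\mu(a)c_\alpha\Delta^\alpha .
$$

The product has $h=\sum_ih_i<m/2$ factors. Thus $\mu$ is a finite sum of bounded functions, each depending on at most $h$ of the $a_k$. In particular, $\widetilde F$ is entire, and $\widetilde F(0)=F(0)$.

We claim that

$$
\widetilde F(\Delta)=0\quad\text{whenever}\quad\dim\ker(\mathbb I-\Delta)\ge m/2 . \tag{13}
$$

Fix such a $\Delta$ and a set $H$ of at most $h$ rows. Multiplying these rows of $\Delta$ by arbitrary scalars changes the rank of $\mathbb I-\Delta$ by at most $h$, so $F$ remains zero. Comparing coefficients in these scalars shows that $\sum c_\alpha\Delta^\alpha=0$ when the sum is restricted to any prescribed values of $(a_k)_{k\in H}$. This proves Eq. (13).

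Next, suppose that $t=|\alpha|>m/2$ and $\mu(a)\ne0$. Then $\max_ka_k\le(4t/m)^2$. This is clear if the maximum is below 4. If it lies in $[4^i,4^{i+1})$ with $i\ge1$, then $\nu_i\ge1$, and $\mu(a)\neq0$ forces $\nu_i\ge h_i+1>m/2^{i+1}$. Therefore $t\ge4^i\nu_i>2^{i-1}m$, which gives the same bound.

Consequently, $a!\le(4t/m)^{2t}$. The $i$th inner product in $\mu$ has modulus $\binom{\nu_i-1}{h_i}$ when $\nu_i\ge1$, so $|\mu(a)|\le2^{\sum_i\nu_i}\le2^{t/3}$.

Let $\|\cdot\|_G$ be the $L^2$ norm for independent standard complex Gaussian entries. Monomials are orthogonal in this norm, with $\|\Delta^\alpha\|_G^2=\alpha!$. By Eq. (12), the homogeneous parts of $\widetilde F$ satisfy

$$
\|\widetilde F_t\|_G\le\Big(\frac{2^{1/3}\,4e\tau}m\Big)^t\qquad(t>m/2). \tag{14}
$$

*Step 2: averaging over conjugations.* Expand the Haar average in Schur polynomials of the eigenvalues:

$$
\int_{U(m)}\widetilde F_t(u\Delta u^\dagger)\,du=\sum_{|\sigma|=t}b_\sigma\mathsf s_\sigma(\Delta).
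$$

Here $\sigma$ runs over partitions with at most $m$ rows. The average does not increase $\|\cdot\|_G$, because the Gaussian measure is invariant under conjugation.

The eigenvalues of a Gaussian matrix have density proportional to $\prod_{i<j}|z_i-z_j|^2e^{-\sum_i|z_i|^2}$ [17]. Since $\mathsf s_\sigma=\det(z_i^{\sigma_j+m-j})/\prod_{i<j}(z_i-z_j)$, the Schur polynomials are orthogonal, with

$$
\|\mathsf s_\sigma\|_G^2=\prod_{i=1}^m\frac{(\sigma_i+m-i)!}{(m-i)!}=\prod_{(i,j)\in\sigma}(m+j-i)\ge\Big(\frac me\Big)^{|\sigma|}.
$$

The inequality holds because a column of length $\ell$ contributes at least $m!/(m-\ell)!\ge(m/e)^\ell$. Hence

$$
\sum_{|\sigma|=t}|b_\sigma|^2\le(e/m)^t\,\|\widetilde F_t\|_G^2 . \tag{15}
$$

*Step 3: choosing a zero.* Define $\Delta_0=\mathrm{diag}(\omega_1,\dots,\omega_m)$ by

$$
B(x)=\sum_{0\le j\le m/2}\binom mjx^j(1-x)^{m-j}=\prod_{i=1}^m(1-\omega_ix).
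$$

At least $m/2$ of the $\omega_i$ equal 1, so Eq. (13) applies to every unitary conjugate of $\Delta_0$.

The polynomial $1-B(x)$ is the same binomial sum taken over $j>m/2$. Write $-\log B(x)=\sum_{j\ge1}\mathsf p_jx^j/j$, where $\mathsf p_j=\sum_i\omega_i^j$. Then $\mathsf p_j=0$ for $j\le m/2$, and thus $\mathsf s_\sigma(\Delta_0)=0$ for $0<|\sigma|\le m/2$.

For $|x|\le1/5$, we have $|1-B(x)|\le2^{m-1}(6/25)^{m/2}\le1/2$, so $|\log B(x)|\le\ln2$. Parseval's identity gives $\sum_j|\mathsf p_j/j|^2\,25^{-j}\le(\ln2)^2$. Using $j2^{-j}\le1/2$ in the Cauchy identity [18], we obtain

$$
\sum_\sigma|\mathsf s_\sigma(\Delta_0)|^2\,50^{-|\sigma|}=\exp\sum_{j\ge1}\frac{|\mathsf p_j|^2}{j\,50^j}\le e^{(\ln2)^2/2}<2 .
$$

The empty partition contributes 1, so $\sum_{|\sigma|=t}|\mathsf s_\sigma(\Delta_0)|^2\le50^t$ for $t\ge1$.

Averaging Eq. (13) over the conjugates of $\Delta_0$ now gives

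$$
F(0)=-\sum_{t>m/2}\ \sum_{|\sigma|=t}b_\sigma\mathsf s_\sigma(\Delta_0).
$$

Put $\rho=160\tau/m^{3/2}$ and note that $2^{1/3}4e\sqrt{50e}<160$. The Cauchy–Schwarz inequality and Eqs. (14) and (15) yield $|F(0)|\le\sum_{t>m/2}\rho^t$. For $\rho\le1/2$, this sum is at most $(2\rho)^{m/2}$. For $\rho>1/2$, the conclusion follows from $|F(0)|\le1$. ∎

The circuits with a given Gram matrix form a single orbit under $U_k\mapsto V_0U_kV_k$, where $V_0\in U(d)$ and each $V_k$ with $k\ge1$ is a unitary fixing $|0\rangle$. Let $\bar p_n$ be the Haar average of $p(n|n)$ over this orbit, and put $\bar P=\sum_n\eta_n\bar p_n$.

**Theorem 7.** Let $E\succ0$ have unit diagonal. Partition the labels into sets $S$ and $R$, with $|S|=m\ge1$ and $n\in R$. Put $\beta=\|[(E^{-1})_{SS}]^{-1}\|$. Every error-free $T$-query discriminator satisfies

$$
\bar p_n\le\frac1{[(E_{RR})^{-1}]_{nn}}\left(\frac{503\,T\sqrt\beta}{m^{3/2}}\right)^{m/2}. \tag{16}
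$$

*Proof.* Fix states with Gram matrix $E$. Let $\mathcal V$ be the span of those in $R$. Let $\mathcal X\cong\mathbb C^m$ be its orthogonal complement within the span of all the states. For $k\in S$, write

$$
|\phi_k\rangle=\cos\theta_k|v_k\rangle+\frac{\sin\theta_k}{\theta_k}|\xi_k\rangle,
$$

where $v_k\in\mathcal V$ is a unit vector, $\xi_k\in\mathcal X$, and $\|\xi_k\|=\theta_k\in(0,\pi/2]$. The components in $\mathcal X$ have Gram matrix $[(E^{-1})_{SS}]^{-1}$, the Schur complement of $E_{RR}$. Hence the matrix $\Xi$ with columns $\xi_k$ satisfies $\|\Xi\|\le(\pi/2)\sqrt\beta$.

For $m\times m$ matrices $X$ with columns $|x_k\rangle$ and $X'$ with rows $\langle x_k'|$, define

$$
U_k(X,X')=\exp\big(|x_k\rangle\langle v_k|-|v_k\rangle\langle x_k'|\big)\,U_k^0\qquad(k\in S), \tag{17}
$$

where $U_k^0$ is a fixed unitary with $U_k^0|0\rangle=|v_k\rangle$. The circuits in $R$ are held fixed. For $X'=X^\dagger$, the operators in Eq. (17) are unitary. They prepare the original states when $X=\Xi$, and a linearly dependent ensemble when $X$ is singular.

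Let $\chi\in\mathcal V$ be a unit vector orthogonal to all $\phi_k$ with $k\in R\setminus\{n\}$. Then $|\langle\chi|\phi_n\rangle|^{-2}=[(E_{RR})^{-1}]_{nn}$. For $X'=X^\dagger$, Lemma 5 gives

$$
\langle\chi|M_n|\chi\rangle=[(E_{RR})^{-1}]_{nn}\,p(n|n). \tag{18}
$$

After intermediate measurements are deferred, the left-hand side is a matrix element, between unit vectors, of a product of $2T$ queries and fixed contractions. Replacing each $U_k^\dagger$ by $U_k^{-1}$ extends it to an entire function $f(X,X')$. Define

$$
\bar f(X,X')=\int_{U(m)}f(uX,X'u^\dagger)\,du,\qquad F(\Delta)=\bar f\big(\Xi,(\mathbb I-\Delta)\Xi^\dagger\big).
$$

We verify the two hypotheses of Lemma 6.

*Vanishing.* If $X'$ is singular, choose an orthogonal projector $\Lambda$ of rank $m-1$ with $X'\Lambda=X'$. Put $u_\omega=\Lambda+\omega(\mathbb I-\Lambda)$. For $|\omega|=1$, invariance of the Haar measure gives $\bar f(u_\omega X,X')=\bar f(X,X')$. By analyticity this also holds at $\omega=0$, so $\bar f(X,X')=\bar f(\Lambda X,X'\Lambda)$.

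By Lemma 5 and Eq. (18), the entire function $(X_1,X_2)\mapsto\bar f(\Lambda X_1,X_2\Lambda)$ vanishes when $X_2=X_1^\dagger$. It therefore vanishes identically. Thus $F(\Delta)=0$ whenever $\mathbb I-\Delta$ is singular.

*Coefficient bound.* On a Hilbert space with orthonormal basis $\{|\alpha\rangle\}$, introduce one Drury–Arveson shift [13] for each row:

$$
Z_{kj}|\alpha\rangle=\sqrt{\frac{\alpha_{kj}+1}{a_k+1}}\;|\alpha+1_{kj}\rangle,
$$

where $1_{kj}$ increments entry $(k,j)$. These bounded operators commute. They satisfy $\sum_jZ_{kj}Z_{kj}^\dagger\preceq\mathbb I$ and $Z^\alpha|0\rangle=\sqrt{\alpha!/a!}\,|\alpha\rangle$.

Because they commute, we may substitute $\Delta_{kj}=sZ_{kj}$ factor by factor in the product defining $F$. For each $u$, the exponent in Eq. (17) becomes an anti-Hermitian operator plus

$$
A_k=s\sum_j|v_k\rangle\langle u\xi_j|\otimes Z_{kj}.
$$

The bound on $\sum_jZ_{kj}Z_{kj}^\dagger$ gives $\|A_k\|\le s\|\Xi\|$. On the first tensor factor, $A_k$ maps $\mathcal X$ into the orthogonal space $\mathcal V$ and annihilates $\mathcal X^\perp$. Its Hermitian part therefore has norm at most $s\|\Xi\|/2$.

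The inequality $\|e^A\|\le e^{\|A+A^\dagger\|/2}$ now bounds the substituted $U_k^{\pm1}$ by $e^{s\|\Xi\|/2}$. Each query is block diagonal and obeys the same bound. It follows that $\|F(sZ)\|\le e^{Ts\|\Xi\|}$. Applying $F(sZ)$ to $|0\rangle$ gives Eq. (11) with $\tau=T\|\Xi\|$.

Since $160\pi<503$, Lemma 6 and Eq. (18) give the bound in Eq. (16) for the average of $p(n|n)$ over the circuits with $X=u\Xi$ and $X'=X^\dagger$. All these circuits have Gram matrix $E$.

Finally, fix $V_0,\dots,V_N$. The discriminator that applies $V_0$ to its input and uses $V_0U_kV_k$ in place of $U_k$ is also error-free and makes $T$ queries. Applying the bound to it and averaging over $V_0,\dots,V_N$ proves Eq. (16). ∎

**Corollary 8.** (a) Let $N\ge3$ and $0<\lambda\le1$. Let $E_\lambda$ be the Gram matrix with all overlaps equal to $1-\lambda$, whose smallest eigenvalue is $\lambda$. An error-free discriminator with $\bar P\ge2^{-N}Q(E_\lambda)$ requires

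$$
T=\Omega\big(N^{3/2}/\sqrt\lambda\big).
$$

(b) Let $N\ge16$, let $E\succ0$ be any Gram matrix of unit vectors, and let $\lambda_{med}$ be its $\lceil N/2\rceil$th smallest eigenvalue. An error-free discriminator with $\bar P\ge2^{-N}$ requires $T=\Omega(N^{3/2}/\sqrt{\lambda_{med}})$. In particular, $T=\Omega(N^{3/2})$.

*Proof.* (a) Take $m=\lfloor N/2\rfloor$, so that $|R|\ge2$. We have $E_\lambda^{-1}=\lambda^{-1}(\mathbb I-c\,\mathbf 1\mathbf 1^{T})$ with $0\le c\le1/N$, and hence $\beta\le2\lambda$. The same formula in size $|R|$ gives $[(E_{RR})^{-1}]_{nn}\ge1/(2\lambda)$. For each $n$ we choose $S$ avoiding $n$, and Theorem 7 yields

$$
\bar P\le2\lambda\left(\frac{503\,T\sqrt{2\lambda}}{m^{3/2}}\right)^{m/2}.
$$

Since $Q(E_\lambda)\ge\lambda$, the expression in parentheses must be at least $2^{-2(N+1)/m}\ge2^{-8}$.

(b) We use the following form of restricted invertibility [19]. Suppose that $0\preceq A\preceq\mathbb I$ is an $N\times N$ matrix with $\mathrm{Tr}A=aN$, and that $cN$ is an integer with $c\le1-a$. Then $A$ has a principal submatrix of size $cN$ and norm at most $\big(\sqrt{(1-c)a}+\sqrt{c(1-a)}\big)^2$.

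Let $\Lambda$ project onto the lowest $\lceil N/2\rceil$ eigenvectors of $E$, so that $E^{-1}\succeq\Lambda/\lambda_{med}$. Take $A=\mathbb I-\Lambda$ and $cN=\lfloor N/8\rfloor$. The norm bound is then at most $1/2+\sqrt7/8<7/8$.

Delete one index from the selected set, choosing $n$ if it is present. This leaves a set $S\not\ni n$ with $m=\lfloor N/8\rfloor-1$ and $\beta\le8\lambda_{med}$. Since $[(E_{RR})^{-1}]_{nn}\ge1$ and $N/m$ is bounded, Theorem 7 gives the claim. Finally, $\mathrm{Tr}E=N$ implies $\lambda_{med}\le2$. ∎

Fix $\delta\in(0,1/2]$ and consider Gram matrices with smallest eigenvalue $\lambda$. For $N\ge3$, Theorem 3 with $L=E$ and Corollary 8(a) show that the worst-case query complexity of error-free discrimination with $P\ge(1-\delta)Q(E)$ is

$$
\Theta\big(N^{3/2}/\sqrt\lambda\big).
$$

By Corollary 8(b), the construction is also optimal up to a constant factor for every Gram matrix whose smallest eigenvalue is bounded below by a constant.

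## VI. Conclusion

We have shown that an error in the estimated Gram matrix need not cause any misidentification. Calling the preparation circuits during the measurement makes the no-error condition hold identically, and the estimate affects only the success probability. The resulting circuit improves both the misidentification bound and the relative-error bound of Ref. [5]. Its query complexity is optimal jointly in the number of states and the smallest Gram eigenvalue.

These guarantees concern errors in the estimate. They assume that the gates and queries within the discriminator are ideal, and the circuit is deep. A treatment of hardware noise during the measurement remains to be developed.

Two questions about cost also remain. We have not determined the optimal dependence on $\delta$. In addition, when the $U_k$ share no structure, one query to $O$ may require $N$ controlled circuit calls. The lower bound remains valid if these calls are counted individually, but the upper bound then grows by a factor $N$.

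## References

[1] I. D. Ivanovic, Phys. Lett. A **123**, 257 (1987); D. Dieks, Phys. Lett. A **126**, 303 (1988); A. Peres, Phys. Lett. A **128**, 19 (1988).

[2] A. Chefles, Phys. Lett. A **239**, 339 (1998).

[3] Y. C. Eldar, IEEE Trans. Inf. Theory **49**, 446 (2003).

[4] K. Bharti, T. Haug, V. Vedral, and L.-C. Kwek, Phys. Rev. A **105**, 052445 (2022).

[5] J. Heo, D. Lee, J. Ryu, and M. Choi, *Quantum-Assisted Unambiguous Discrimination of Pure States with Robustness Bounds*, arXiv:2610.22954 (2026).

[6] C.-K. Ma, B.-H. Chen, T.-F. Chen, D.-W. Chiou, and J.-H. R. Jiang, arXiv:2602.10731 (2026).

[7] A. Gilyén, Y. Su, G. H. Low, and N. Wiebe, in *Proc. STOC 2019*, p. 193; full version arXiv:1806.01838.

[8] A. Gilyén, S. Lloyd, I. Marvian, Y. Quek, and M. M. Wilde, Phys. Rev. Lett. **128**, 220502 (2022).

[9] J. A. Bergou and M. Hillery, Phys. Rev. Lett. **94**, 160501 (2005); B. He and J. A. Bergou, arXiv:quant-ph/0610226.

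[10] C. Zhang and M. Ying, *Universal programmable devices for unambiguous discrimination*, arXiv:quant-ph/0606189.

[11] M. T. Quintino, Q. Dong, A. Shimbo, A. Soeda, and M. Murao, Phys. Rev. Lett. **123**, 210502 (2019); S. Yoshida, A. Soeda, and M. Murao, Quantum **7**, 957 (2023).

[12] S. Arunachalam, J. Briët, and C. Palazuelos, SIAM J. Comput. **48**, 903 (2019).

[13] S. W. Drury, Proc. Amer. Math. Soc. **68**, 300 (1978); W. Arveson, Acta Math. **181**, 159 (1998).

[14] L. Laneve, *Quantum signal processing over SU(N)*, arXiv:2311.03949.

[15] D. W. Berry, A. M. Childs, R. Cleve, R. Kothari, and R. D. Somma, in *Proc. STOC 2014*, p. 283.

[16] A. A. Razborov and A. A. Sherstov, SIAM J. Comput. **39**, 1833 (2010).

[17] J. Ginibre, J. Math. Phys. **6**, 440 (1965).

[18] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed. (Oxford University Press, 1995), Chap. I.

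[19] M. Ravichandran, *Principal submatrices, restricted invertibility and a quantitative Gauss-Lucas theorem*, arXiv:1609.04187. The principle is due to J. Bourgain and L. Tzafriri, Israel J. Math. **57**, 137 (1987).
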